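\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Sbad}{\mathcal{S}_{\mathrm{bad}}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A short proof of asymptotic stability]{A short proof of the asymptotic stability of Cayley graphs on abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph $\Gamma$ is stable if $\Aut(\Gamma\times K_2)=\Aut(\Gamma)\times C_2$. Using structure theorems for permutation groups, Xia, Zhang and Zheng showed that almost all Cayley graphs on an abelian group of order $r$ are stable and have as few automorphisms as possible. We give a short, self-contained counting proof. It covers all finite abelian groups at once, and it improves their bound on the proportion of exceptions to $2^{-r/72+o(r)}$. The idea is to record a random automorphism on only $O(\sqrt{r\log r})$ vertices.
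\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, written additively, and let $S\subseteq G$ be inverse-closed, that is, $S=-S$. The \emph{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as its vertices, and joins $x$ to $y$ when $y-x\in S$. We allow $0\in S$, which puts a loop at each vertex. Write $R(G)$ for the group of translations of $G$, and $\iota$ for the inversion $x\mapsto-x$. Every Cayley graph on $G$ admits $R(G)\rtimes\la\iota\ra$ as a group of automorphisms. One with the fewest automorphisms is called a \emph{most rigid representation} (MRR) of $G$.

The \emph{standard double cover} $D(\Gamma)=\Gamma\times K_2$ of a graph $\Gamma$ has two vertices $(x,0)$ and $(x,1)$ for each vertex $x$ of $\Gamma$, and its edges join $(x,0)$ to $(y,1)$ whenever $x$ and $y$ are adjacent. Its automorphism group contains $\Aut(\Gamma)\times C_2$, where $C_2$ exchanges the two layers. Following Maru\v si\v c, Scapellato and Zagaglia Salvi~\cite{MSZ1989}, we call $\Gamma$ \emph{stable} if these two groups are equal.

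Dobson, Spiga and Verret~\cite{DSV2016} proved that almost all Cayley graphs on abelian groups are MRRs. Xia, Zhang and Zheng~\cite{XZZ2026} strengthened this by showing that almost all of them are stable MRRs. Their proof divides the exceptional sets $S$ into four families. To count these, it uses two structure theorems from~\cite{DSV2016} on permutation groups with an abelian regular subgroup, the subgroup structure of $\mathrm{PGL}_2(q)$, and an estimate of Morris, Moscatiello and Spiga~\cite{MMS2022}. Groups of exponent $2$ are treated separately, by a theorem of Gan, Spiga and Xia~\cite{GSX2025}.

In this paper we give a proof that needs none of these tools and yields a better bound. For $r\geq2$, let
\[
    \lambda(r)=8\sqrt r\,(\log_2r)^{3/2}.
\]

\begin{theorem}\label{thmMain}
Let $G$ be an abelian group of order $r\geq2$. Then the equality
\begin{equation}\label{eqGoal}
    \Aut(D(\Cay(G,S)))=(R(G)\rtimes\la\iota\ra)\times C_2
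\end{equation}
holds for a proportion at least $1-2^{-r/72+\lambda(r)}$ of the inverse-closed subsets $S$ of $G$. Whenever it holds, $\Cay(G,S)$ is a stable MRR of $G$.
\end{theorem}

This implies the main theorem of~\cite{XZZ2026} for every value of its parameters.

\begin{corollary}[{\cite[Theorem~1.2]{XZZ2026}}]\label{corXZZ}
Let $G$ be an abelian group of order $r$ and exponent greater than $2$. For $\delta\in(0,1/2)$, put
\[
    h_\delta(r)=2^{-\frac{r}{24}+(r^{2\delta}+r^\delta+38)(\log_2r)^2+9\log_2r+4}+2^{-\frac{r^\delta}{25}+(\log_2r)^2+3\log_2r+1}.
\]
Then a proportion at least $1-h_\delta(r)$ of the inverse-closed subsets $S$ of $G$ satisfy~\eqref{eqGoal}, and hence give stable MRRs of $G$.
\end{corollary}

We also obtain a version for \emph{unlabeled} Cayley graphs, meaning isomorphism classes of Cayley graphs on $G$. It sharpens~\cite[Theorem~1.5]{XZZ2026}.

\begin{theorem}\label{thmIso}
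Let $G$ be an abelian group of order $r\geq2$. Then~\eqref{eqGoal} holds for a proportion at least $1-2^{-r/72+2\lambda(r)}$ of the unlabeled Cayley graphs on $G$.
\end{theorem}

For arbitrary graphs, results of this kind come from a union bound over all permutations of the vertices. This method goes back to Erd\H os and R\'enyi~\cite{ER1963}, and Bychawski, Hujdurovi\'c, Mitrovi\'c and Verret~\cite{BHMV2026} used it to show that almost all graphs are stable. For Cayley graphs the direct union bound is too wasteful, as there are $(2r)!$ permutations and at most $2^r$ sets $S$. We therefore record a permutation only on a set of $O(\sqrt{r\log r})$ vertices in which every relevant difference occurs. This leaves $2^{o(r)}$ possible records. The record of a particular extra automorphism may say nothing about $S$. However, as soon as one extra automorphism exists, the record of a \emph{random} automorphism imposes, on average, linearly many independent conditions on $S$.

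The earlier work closest in spirit is that of Fox, Sauermann and Wei~\cite{FSW}. They established a robust rigidity property of random Cayley graphs on abelian groups, which implies that the graph itself has only the automorphisms $x\mapsto\pm x+a$. Orbits on ordered pairs, over which we average, are a standard tool in this area; see Morris and Spiga~\cite{MS2021} and, recently, Su and Xia~\cite{SX2026}. Both of these papers rely on the classification of finite simple groups. Our proofs do not depend on any of the results cited.

Section~\ref{sec2} fixes the notation and proves a lemma on permutations that preserve most differences up to sign. Section~\ref{sec3} reduces Theorem~\ref{thmMain} to two estimates, which are proved in Section~\ref{sec4}. The three results above are deduced in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

From now on, $G$ is an abelian group of order $r\geq2$, and $\calS$ is the set of its inverse-closed subsets. We write $a=\pm b$ for $a\in\{b,-b\}$, and $a\neq\pm b$ for the negation. Let
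\[
    V=G\times\mathbb{Z}_2,\qquad V_0=G\times\{0\},\qquad V_1=G\times\{1\}.
\]
For $S\in\calS$, put $\hS=S\times\{1\}\subseteq V_1$. Then $D(\Cay(G,S))=\Cay(V,\hS)$, and we denote the automorphism group of this graph by $A(S)$. The right-hand side of~\eqref{eqGoal} is the group
\[
    M=\{x\mapsto\varepsilon x+a\mid\varepsilon\in\{1,-1\},\ a\in V\}\leq\Sym(V),
\]
which is contained in every $A(S)$.

For $f\in\Sym(V)$, the differences that $f$ preserves up to sign form the set
\[
    T(f)=\{d\in V\mid f(x+d)-f(x)=\pm d\ \text{ for all }x\in V\},
\]
where the sign may depend on $x$. It is known that $T(f)=V$ forces $f\in M$; see~\cite{AM2024} for colour-preserving automorphisms of complete Cayley graphs in general. We need the following stronger form, and we reprove the known case in the last paragraph of its proof.

\begin{lemma}\label{lmRigid}
If $f\in\Sym(V)$ and $|V_1\setminus T(f)|<r/6$, then $f\in M$.
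\end{lemma}

\begin{proof}
Write $T=T(f)$, and for $u\in V$ let
\[
    W(u)=\{w\in V_1\mid w\in T\ \text{and}\ u-w\in T\}.
\]
We claim that $|W(u)|\leq2r/3$ whenever $u\notin T$. Indeed, choose $x\in V$ such that $v:=f(x+u)-f(x)\neq\pm u$. For each $w\in W(u)$, there are $\varepsilon,\varepsilon'\in\{1,-1\}$ with
\[
    v=\big(f(x+w)-f(x)\big)+\big(f(x+u)-f(x+w)\big)=\varepsilon w+\varepsilon'(u-w).
\]
The signs differ, because $v\neq\pm u$. Hence $2w\in\{u+v,u-v\}$, and both of these elements are nonzero. Now the doubling map $(g,1)\mapsto(2g,0)$ on $V_1$ takes the value $0$, and all its nonempty fibres have the same size $t=|\{g\in G\mid 2g=0\}|$. The set $W(u)$ meets at most two fibres and misses the fibre over $0$. Thus $|W(u)|\leq\min\{2t,r-t\}\leq2r/3$, as claimed.

If $u\in V_0$, then $w\mapsto u-w$ permutes $V_1$, and so $|W(u)|>r-2(r/6)=2r/3$. By the claim, $V_0\subseteq T$. For $u\in V_1$ it follows that $W(u)=V_1\cap T$, which has more than $5r/6$ elements. Applying the claim again, we obtain $T=V$.

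Finally, let $f_0(x)=f(x)-f(0)$. As $T=V$, we have $f_0(x)=\pm x$ for every $x\in V$. If $f\notin M$, then there are $x,y\in V$ with $f_0(x)=x\neq-x$ and $f_0(y)=-y\neq y$. But then $x+y=f(x)-f(y)=\pm(x-y)$, so $2y=0$ or $2x=0$, a contradiction.
\end{proof}

\section{Reduction of the proof}\label{sec3}

Our task is to bound the size of
\[
    \Sbad=\{S\in\calS\mid A(S)\neq M\}.
\]
For each $d\in V_1$, fix $x_d,y_d\in V$ with $y_d-x_d=d$. Any choice will do in this section, and an economical one is made in Subsection~\ref{subsec41}. The \emph{record} of a permutation $f\in\Sym(V)$ is the map
\[
    \varphi_f\colon V_1\to V,\qquad d\mapsto f(y_d)-f(x_d).
\]
Let $\Phi=\{\varphi_f\mid f\in\Sym(V)\}$, a set that does not depend on $S$. For $\varphi\in\Phi$, let
\begin{align*}
    m(\varphi)&=|\{d\in V_1\mid\varphi(d)\neq\pm d\}|,\\
    \calS_\varphi&=\{S\in\calS\mid\text{for all }d\in V_1,\ d\in\hS\Leftrightarrow\varphi(d)\in\hS\}.
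\end{align*}

\begin{proposition}\label{propReduce}
Each $S\in\Sbad$ lies in $\calS_\varphi$ for some $\varphi\in\Phi$ with $m(\varphi)\geq r/18$.
\end{proposition}

\begin{proof}
Choose $f\in A(S)$ uniformly at random. The vertices $x_d$ and $y_d$ are adjacent exactly when $f(x_d)$ and $f(y_d)$ are, so $S\in\calS_{\varphi_f}$ for every outcome. It therefore suffices to show that $m(\varphi_f)$ has expectation at least $r/18$.

Fix $g\in A(S)\setminus M$. Let $d\in V_1\setminus T(g)$, and let $\mathcal{O}$ be the orbit of the ordered pair $(x_d,y_d)$ under $A(S)$. Since $A(S)$ contains all translations of $V$,
\[
    \mathcal{O}=\{(x,x+e)\mid x\in V,\ e\in E\}
\]
for some $E\subseteq V$ with $d\in E$. As $g$ preserves $\mathcal{O}$, we have $g(x+d)-g(x)\in E$ for all $x\in V$. Since $d\notin T(g)$, the set $E$ thus has an element other than $d$ and $-d$.

The pair $(f(x_d),f(y_d))$ is uniformly distributed on $\mathcal{O}$, and each $e\in E$ accounts for exactly $|V|$ pairs in $\mathcal{O}$. Hence $\varphi_f(d)$ is uniformly distributed on $E$, and so $\varphi_f(d)\neq\pm d$ with probability at least $1/3$. By Lemma~\ref{lmRigid}, there are at least $r/6$ elements $d$ in $V_1\setminus T(g)$. Summing over them gives the required expectation.
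\end{proof}

It follows that
\begin{equation}\label{eqUnion}
    \frac{|\Sbad|}{|\calS|}\leq\sum_{\varphi\in\Phi,\ m(\varphi)\geq r/18}\frac{|\calS_\varphi|}{|\calS|},
\end{equation}
and it remains to bound $|\Phi|$ and $|\calS_\varphi|/|\calS|$.

\section{Bounding the two quantities}\label{sec4}

\subsection{Bounding $|\Phi|$}\label{subsec41}

We choose the pairs $(x_d,y_d)$ so that they involve few vertices. It is well known that a finite group is the product of two small subsets (see~\cite{KL1992}), and the usual random covering argument is enough here.

\begin{proposition}\label{propPhi}
The pairs $(x_d,y_d)$ can be chosen so that $|\Phi|\leq2^{\lambda(r)}$.
\end{proposition}

\begin{proof}
Let $k=\lceil\sqrt{r\ln r}\,\rceil\leq r$. Fix $X\subseteq V_0$ with $|X|=k$, and form $Y$ by making $k$ independent uniform choices from $V_1$. For a given $d\in V_1$, the probability that $Y$ misses $X+d$ is
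\[
    (1-k/r)^k<\exp(-k^2/r)\leq1/r.
\]
Hence some outcome $Y$ meets $X+d$ for all $r$ elements $d\in V_1$, and we may take $x_d\in X$ and $y_d\in Y$ for every $d$. Then $\varphi_f$ is determined by the restriction of $f$ to $X\cup Y$, so $|\Phi|\leq(2r)^{2k}$. This is at most $2^{\lambda(r)}$, because $k\leq2\sqrt{r\log_2r}$ and $2r\leq r^2$.
\end{proof}

\subsection{Bounding $|\calS_\varphi|/|\calS|$}\label{subsec42}

We next find many independent conditions among those that define $\calS_\varphi$.

\begin{proposition}\label{propS}
For each $\varphi\in\Phi$, we have $|\calS_\varphi|/|\calS|\leq2^{-m(\varphi)/4}$.
\end{proposition}

\begin{proof}
Choose $d_1,d_2,\ldots,d_n\in V_1$ one after another, for as long as possible, subject to
\[
    \varphi(d_i)\neq\pm d_i\quad\text{and}\quad d_i\notin\{\pm d_j,\pm\varphi(d_j)\}\ \text{ for all }j<i.
\]
Each choice rules out at most four of the $m(\varphi)$ candidates, so $n\geq m(\varphi)/4$. Let $P_i$ be the condition that $d_i\in\hS\Leftrightarrow\varphi(d_i)\in\hS$. Replacing $\hS$ by its symmetric difference with $\{d_i,-d_i\}$ defines an involution on $\calS$. This involution reverses the truth value of $P_i$ and preserves that of $P_j$ for each $j<i$. Hence exactly half of the sets satisfying $P_1,\ldots,P_{i-1}$ also satisfy $P_i$. Every member of $\calS_\varphi$ satisfies all $n$ conditions, and so $|\calS_\varphi|\leq2^{-n}|\calS|$.
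\end{proof}

\section{Proof of the main results}\label{sec5}

Let the pairs $(x_d,y_d)$ be as in Proposition~\ref{propPhi}.

\subsection{Proof of Theorem~\ref{thmMain} and its corollary}

\begin{proof}[Proof of Theorem~$\ref{thmMain}$]
By~\eqref{eqUnion} and Propositions~\ref{propPhi} and~\ref{propS},
\[
    \frac{|\Sbad|}{|\calS|}\leq|\Phi|\cdot2^{-r/72}\leq2^{-r/72+\lambda(r)}.
\]
Moreover, every Cayley graph $\Gamma$ on $G$ satisfies
\[
    (R(G)\rtimes\la\iota\ra)\times C_2\leq\Aut(\Gamma)\times C_2\leq\Aut(D(\Gamma)).
\]
Under~\eqref{eqGoal}, both inclusions are equalities. The first equality makes $\Gamma$ an MRR, and the second makes it stable.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{corXZZ}$]
Write $L=\log_2r\geq1$. We may assume that $h_\delta(r)<1$. Then both exponents in the definition of $h_\delta(r)$ are negative, so $r>24r^{2\delta}L^2$ and $r^\delta>25L^2$. Hence $\sqrt r>100L^3$. In particular $r>10^4$ and $L>13$, and so
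\[
    \lambda(r)<\frac{8r}{100L^{3/2}}<\frac{r}{144}
    \quad\text{and}\quad
    \frac{r}{144}>\frac{\sqrt r}{25}>\frac{r^\delta}{25}.
\]
Therefore $2^{-r/72+\lambda(r)}<2^{-r/144}<2^{-r^\delta/25}<h_\delta(r)$, and Theorem~\ref{thmMain} gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thmIso}}

Since $M\leq A(S)$, condition~\eqref{eqGoal} is equivalent to $|A(S)|=|M|$. It therefore depends only on the isomorphism class of $\Cay(G,S)$.

\begin{proof}[Proof of Theorem~$\ref{thmIso}$]
Fix $S_0\in\calS$. If $\Cay(G,S)\cong\Cay(G,S_0)$, then there is an isomorphism $f$ from $\Cay(V,\hS)$ to $\Cay(V,\widehat{S_0})$, and
\[
    \hS=\{d\in V_1\mid\varphi_f(d)\in\widehat{S_0}\}.
\]
Thus each isomorphism class arises from at most $|\Phi|$ sets $S$, and there are at least $|\calS|/|\Phi|$ classes. At most $|\Sbad|$ of them violate~\eqref{eqGoal}. By Proposition~\ref{propPhi} and Theorem~\ref{thmMain}, their proportion is at most
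\[
    |\Phi|\cdot\frac{|\Sbad|}{|\calS|}\leq2^{-r/72+2\lambda(r)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM2024}
S.~Alimirzaei and D.~W.~Morris, Colour-permuting automorphisms of complete Cayley graphs, \href{https://arxiv.org/abs/2404.09367}{arXiv:2404.09367}.

\bibitem{BHMV2026}
B.~Bychawski, A.~Hujdurovi\'c, \DJ.~Mitrovi\'c and G.~Verret, Asymptotical results on the automorphism groups of canonical double cover of graphs, \href{https://arxiv.org/abs/2610.30373}{arXiv:2610.30373}.

\bibitem{DSV2016}
E.~Dobson, P.~Spiga and G.~Verret, Cayley graphs on abelian groups, \textit{Combinatorica}, {\bf 36} (2016), no.~4, 371--393.

\bibitem{ER1963}
P.~Erd\H os and A.~R\'enyi, Asymmetric graphs, \textit{Acta Math. Acad. Sci. Hungar.}, {\bf 14} (1963), 295--315.

\bibitem{FSW}
J.~Fox, L.~Sauermann and F.~Wei, On the inducibility problem for random Cayley graphs of abelian groups with a few deleted vertices, \href{https://arxiv.org/abs/1904.07682}{arXiv:1904.07682}.

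\bibitem{GSX2025}
Y.~Gan, P.~Spiga and B.~Xia, Asymptotic enumeration of Haar graphical representations, \textit{Combinatorica}, {\bf 45} (2025), no.~5, Paper No.~51.

\bibitem{KL1992}
G.~Kozma and A.~Lev, Bases and decomposition numbers of finite groups, \textit{Arch. Math. (Basel)}, {\bf 58} (1992), 417--424.

\bibitem{MSZ1989}
D.~Maru\v{s}i\v{c}, R.~Scapellato and N.~Zagaglia Salvi, A characterization of particular symmetric $(0,1)$ matrices, \textit{Linear Algebra Appl.}, {\bf 119} (1989), 153--162.

\bibitem{MMS2022}
J.~Morris, M.~Moscatiello and P.~Spiga, On the asymptotic enumeration of Cayley graphs, \textit{Ann. Mat. Pura Appl. (4)}, {\bf 201} (2022), no.~3, 1417--1461.

\bibitem{MS2021}
J.~Morris and P.~Spiga, Asymptotic enumeration of Cayley digraphs, \textit{Israel J. Math.}, {\bf 242} (2021), no.~1, 401--459.

\bibitem{SX2026}
N.~Su and B.~Xia, Almost all vertex-transitive graphs and digraphs are Cayley, \href{https://arxiv.org/abs/2611.23641}{arXiv:2611.23641}.

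\bibitem{XZZ2026}
B.~Xia, Z.~Zhang and S.~Zheng, Asymptotic stability of Cayley graphs on abelian groups, \href{https://arxiv.org/abs/2601.20214}{arXiv:2601.20214}.

\end{thebibliography}
\end{document}
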